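\documentclass[reqno,10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\sign}{sign}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cov}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}

\title{The range of Las Vergnas' strong map conjecture on oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Las Vergnas conjectured that every strong map of oriented matroids is an extension followed by a contraction. Richter-Gebert disproved this, and Wu found a counterexample between realizable oriented matroids of ranks $4$ and $2$ on $8$ elements. We decide for which ranks and numbers of elements the conjecture holds, apart from one family and its dual. For maps of corank $2$ the answer is complete: a counterexample of ranks $r+2$ and $r$ on $n$ elements exists if and only if $n\ge 8$ and $2\le r\le n-4$. No counterexample of any corank has fewer than $8$ elements. We also construct, in every corank at least $2$, strong maps between realizable oriented matroids that pass through no third oriented matroid at all. None of the arguments needs a computer search.
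\end{abstract}

\section{Background}

Las Vergnas conjectured that every strong map $\M_1\to\M_2$ of oriented matroids is \emph{factorizable}, that is, an extension followed by the contraction of the new elements (see \cite[\S7.7]{BLSWZ}). For ordinary matroids this is a theorem of Higgs \cite{Higgs}. For oriented matroids, Richter-Gebert \cite{RG} gave a counterexample in which $\M_1$ is not realizable. Wu \cite{Wu} then gave one between realizable oriented matroids of ranks $4$ and $2$ on $8$ elements, verified by a computer search. Eur \cite{Eur} recently found a counterexample with the same parameters for valuated matroids. It remains to ask for which ranks and ground sets the conjecture is true. Jarra and Lorscheid \cite[Remark 2.24]{JL} raise this question for matroids with arbitrary coefficients.

A strong map from rank $r_1$ to rank $r_2$ on $n$ elements has \emph{type}
\[
(a,b,c)=(r_2,\ r_1-r_2,\ n-r_1),
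\]
and $b$ is its \emph{corank}. The conjecture is known to hold when $\min(a,b,c)\le1$ (\cite{RGZ}, \cite[Exercise 7.30]{BLSWZ}). Wu's example has type $(2,2,4)$. We prove the following.

\begin{theorem}\label{range}
Let $a,b,c\ge2$.
\begin{enumerate}[(i)]
\item If $a+c\ge6$, there is a strong map of type $(a,b,c)$ between realizable oriented matroids that is not factorizable.
\item If $a+c=4$, or if $a+c=5$ and $b=2$, every strong map of type $(a,b,c)$ is factorizable.
\end{enumerate}
\end{theorem}

\begin{corollary}
Every strong map on at most $7$ elements is factorizable. A non-factorizable strong map from rank $r+2$ to rank $r$ on $n$ elements exists if and only if $n\ge8$ and $2\le r\le n-4$, and then both oriented matroids can be taken realizable.
\end{corollary}

Thus the number $8$ in Wu's theorem is optimal. The new counterexample behind part (i) has type $(3,2,3)$; the other types follow from it and from type $(2,2,4)$ by duality and by adding loops and coloops. Theorem \ref{range} falls short of a full classification in exactly one respect: \emph{we do not decide the types $(2,b,3)$ and their duals $(3,b,2)$ for $b\ge3$.}

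A non-factorizable map of large corank may still split into shorter strong maps. Our second result shows that even this can fail, for every pair of ranks not excluded by the known positive cases.

\begin{theorem}\label{gap}
For all $r_2\ge2$ and $r_1\ge r_2+2$ there is a strong map $\M_1\to\M_2$ between realizable oriented matroids of ranks $r_1$ and $r_2$ such that $\M_1\to\N\to\M_2$ implies $\N=\M_1$ or $\N=\M_2$.
\end{theorem}

These results bear on the combinatorial Grassmannians of Mn\"ev and Ziegler \cite{MZ}. The points of the OM-Grassmannian $\mathcal G_k(\M)$ are the strong images of $\M$ of rank $k$, and the image of the OM-Stiefel space in it consists of the factorizable ones. Theorem \ref{range} therefore gives parameters for which this projection is always surjective, and parameters for which it fails to be so for a realizable $\M$. Theorem \ref{gap} says that a point of $\mathcal G_k(\M)$ need not lie below any other proper strong image, however large the rank of $\M$ is.

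\section{Oriented Matroids}

Our reference is \cite{BLSWZ}. The ground set is $E$, with $|E|=n$, and $\Cov(\M)$ is the set of covectors of $\M$. We write $X\preceq Y$ if the signed vector $X$ agrees with $Y$ on the support of $X$. Two signed vectors are \emph{perpendicular} if their coordinatewise product is zero or takes both signs. A subspace $V\subseteq\R^E$ defines a realizable oriented matroid $\M(V)$ of rank $\dim V$, with covectors $\sign(V)$ and dual $\M(V^\perp)$. The oriented matroid of a vector configuration $(v_e)_{e\in E}$ is $\M(V)$, where $V$ consists of the vectors $(\xi(v_e))_{e\in E}$ for linear functionals $\xi$.

There is a \emph{strong map} $\M_1\to\M_2$ if $\Cov(\M_2)\subseteq\Cov(\M_1)$. It suffices to check this on the cocircuits of $\M_2$. Equivalently, every covector of $\M_2$ is perpendicular to every covector of $\M_1^*$. The following facts are standard \cite[\S7.7]{BLSWZ}. A strong map restricts to a strong map on any subset of $E$. The rank of a subset in $\M_2$ is at most its rank in $\M_1$, and a spanning set of $\M_1$ spans $\M_2$. If the two ranks are equal, then $\M_1=\M_2$.

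The map is \emph{factorizable} if there is an oriented matroid $\hat\M$ on $E\sqcup F$ with $\hat\M\backslash F=\M_1$ and $\hat\M/F=\M_2$. This property survives the deletion of elements of $E$. The dual strong map $\M_2^*\to\M_1^*$ has type $(c,b,a)$, and it is factorizable exactly when the original map is.

Let $\M+p$ be a single-element extension of $\M$ of the same rank. Each cocircuit $Y$ of $\M$ extends to a unique cocircuit $(Y,\sigma(Y))$ of $\M+p$. The function $\sigma$ is the \emph{localization} of the extension. It is odd, and $\sigma(Y)=0$ exactly when $Y$ is a covector of $(\M+p)/p$. By a theorem of Las Vergnas \cite[Theorem 7.1.8]{BLSWZ}, an odd sign function on the cocircuits is a localization if and only if it is one on every contraction of rank $2$. We also use the corank $1$ case of the conjecture.

\begin{theorem}[Richter-Gebert and Ziegler \cite{RGZ}]\label{one}
If $\M\to\N$ has corank $1$, then $\N=(\M+p)/p$ for a single-element extension $\M+p$.
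\end{theorem}

This gives the usual reformulation of factorizability.

\begin{proposition}\label{chain}
A strong map is factorizable if and only if it is a composite of strong maps of corank at most $1$. In particular $\M(V)\to\M(W)$ is factorizable whenever $W\subseteq V$.
\end{proposition}

\begin{proof}
Given a factorization with $F=\{f_1,\dots,f_k\}$, contract $f_1,\dots,f_i$ and delete the rest of $F$. For $i=0,\dots,k$ this gives the required sequence.

For the converse, by induction and Theorem \ref{one} we may assume $\M_1=\hat\M\backslash F$, $\N=\hat\M/F$ and $\M_2=(\N+p)/p$, where $\N+p$ has localization $\sigma$. Order $F$. For a cocircuit $Y$ of $\hat\M$, put $\hat\sigma(Y)=Y(f)$ for the first $f\in F$ with $Y(f)\ne0$, and put $\hat\sigma(Y)=\sigma(Y|_E)$ if there is no such $f$. On a rank $2$ contraction all of whose cocircuits vanish on $F$, this is $\sigma$. On any other rank $2$ contraction, it agrees with the sign at one element of $F$ except possibly on the opposite pair of cocircuits vanishing at that element. Hence $\hat\sigma$ is a localization. The extension it defines satisfies $(\hat\M+p)/F=\N+p$, so it factors $\M_1\to\M_2$.

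For the last statement, take a complete flag of subspaces between $W$ and $V$.
\end{proof}

\subsection{Oriented matroids of rank 2}

Write $u(\theta)=(\cos\theta,\sin\theta)$. An oriented matroid of rank $2$ is realized by vectors $u(\alpha_e)$, together with zero vectors for the loops. List the real numbers congruent modulo $\pi$ to some $\alpha_e$ as an increasing sequence $(x_k)_{k\in\Z}$. Then $x_{k+m}=x_k+\pi$, where $m\ge2$ is the number of parallel classes. The cocircuits are
\[
Y_k(e)=\sign\sin(x_k-\alpha_e),
\]
with $Y_k(e)=0$ for loops, and $Y_{k+m}=-Y_k$. The \emph{class} $k$ consists of the non-loops on which $Y_k$ vanishes. Consecutive cocircuits take opposite signs on no element, and the remaining nonzero covectors are the compositions $Y_k\circ Y_{k+1}$.

\section{Construction and Verification of Counterexamples}

\subsection{From rank 5 to rank 3}

Let $\A$ be the oriented matroid of the columns $\va_1,\dots,\va_8$ of
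\[
\begin{pmatrix}
1&1&1&0&0&0&1&1\\
0&0&0&1&1&1&1&1\\
-1&0&1&-1&0&1&3&3
\end{pmatrix}.
\]
It consists of two lines with three points each and a double point. Let $\B$ be obtained from $\A$ by reorienting $2$, $5$ and $8$. The counterexample is $\B^*\to\A$, of type $(3,2,3)$.

We check that this is a strong map. For functionals $\xi,\eta$ on $\R^3$ put $s_e=\pm\xi(\va_e)\eta(\va_e)$, with the minus sign for $e=2,5,8$. We must show that the $s_e$ all vanish or take both signs. Since $s_8=-s_7$, we may assume $s_7=0$, and by symmetry that $\xi(\va_7)=0$ and $\xi\ne0$. Then $\xi_1+\xi_2+3\xi_3=0$, so $|\xi_1|>|\xi_3|$ or $|\xi_2|>|\xi_3|$. The two cases are symmetric, so assume the first. Then $\xi$ has constant nonzero sign on $\va_1,\va_2,\va_3$. As $\va_1-2\va_2+\va_3=0$, either $s_1,s_2,s_3$ take both signs, or $\eta$ vanishes on these three vectors. In the latter case $s_1=s_2=s_3=0$ and $\eta=(0,\eta_2,0)$. Then $s_4+2s_5+s_6=0$, which finishes the check.

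Informally, the obstruction is as follows. An oriented matroid of rank $4$ between $\B^*$ and $\A$ assigns a sign to each circuit of $\A$. Certain circuits of $\B^*$ force two of these signs to agree, and a closed sequence of such constraints leads from a circuit to its opposite. This has the flavour of the two conflicting circuits in Wu's proof \cite{Wu}, and of the directed cycles in non-Euclidean oriented matroid programs \cite[\S10.5]{BLSWZ}. The next lemma makes it precise.

Let $\M(V)\to\N$ be a strong map of corank $1$. Call two linearly independent vectors $w,w'\in V$ \emph{linked} if the following conditions hold.
\begin{enumerate}[(a)]
\item Both $\sign w$ and $\sign w'$ are cocircuits of $\M(V)$.
\item Every vector of $V$ vanishing on the common zeros of $w$ and $w'$ lies in the span of $w$ and $w'$.
\item The signed vector $\sign(sw-tw')$ is a covector of $\N$ for some $s,t>0$.
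\end{enumerate}

\begin{lemma}\label{cycle}
Let $w_0,\dots,w_k\in V$ satisfy $w_k=-w_0$, and suppose that consecutive terms are linked. Then every $\sign w_i$ is a covector of $\N$.
\end{lemma}

\begin{proof}
Put $\M=\M(V)$ and write $\N=(\M+p)/p$, with localization $\sigma$. Let $w,w'$ be linked, let $P$ be their set of common zeros, and put $Z=\sign(sw-tw')$. By (b), the covectors of $\M/P$ are the signs of the vectors in the plane spanned by $w$ and $w'$.

If $p$ is a loop of $(\M+p)/P$, then $\sigma$ vanishes on $\sign w$ and $\sign w'$. Otherwise $\pm(Z,0)$ are the only nonzero covectors of this rank $2$ oriented matroid that vanish at $p$. So $\sigma$ is constant on the cocircuits in each of the two open arcs between $Z$ and $-Z$. The vectors $sw-tw'$, $w$, $w'$, $tw'-sw$ occur in this order around the plane, and by (a) their signs are distinct. Hence $\sigma(\sign w)=\sigma(\sign w')$ in both cases.

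It follows that $\sigma$ takes the same value on all the $\sign w_i$. Since $\sigma$ is odd and $w_k=-w_0$, that value is $0$.
\end{proof}

\begin{proposition}\label{five}
There is no oriented matroid $\N$ of rank $4$ with $\B^*\to\N\to\A$.
\end{proposition}

\begin{proof}
Suppose there is one. Then $\A^*\to\N^*\to\B$, and $\A^*=\M(V)$, where $V$ is the space of linear dependencies among the $\va_e$. Consider the following elements of $V$:
\begin{align*}
w_0&=(0,0,0,0,0,0,1,-1), & w_1&=(-1,2,-1,0,0,0,0,0),\\
w_2&=(-1,0,1,1,0,-1,0,0), & w_3&=(0,0,0,1,-2,1,0,0),
\end{align*}
and $w_4=-w_0$. Their signs are circuits of $\A$, which gives (a). The supports of two consecutive ones together have five elements and rank $3$ in $\A$, which gives (b). Condition (c) follows from the table below, in which each signed vector is the covector of $\B$ defined by $\eta$.
\[
\begin{array}{c|c|c}
\text{combination}&\text{sign}&\eta\\ \hline
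w_0-w_1&({+}{-}{+}000{+}{-})&(1,0,0)\\
2w_1-w_2&({-}{+}{-}{-}0{+}00)&(-3,0,1)\\
w_2-2w_3&({-}0{+}{-}{+}{-}00)&(0,-3,1)\\
w_3-w_4&(000{+}{-}{+}{+}{-})&(0,1,0)
\end{array}
\]
By Lemma \ref{cycle}, the sets $\{7,8\}$, $\{1,2,3\}$, $\{1,3,4,6\}$ and $\{4,5,6\}$ are dependent in $\N$. They are circuits of $\N$, because their proper subsets are independent in $\A$.

Thus $\{1,\dots,6\}$ has rank $3$ in $\N$, and $\{7,8\}$ has rank $1$. As $\N$ has rank $4$, it is the direct sum of its restrictions to these two sets, and the first restriction equals that of $\A$. The functional $(0,0,1)$ now shows that $({-}0{+}{-}0{+}00)$ is a covector of $\N$. The same functional gives the covector $({-}0{+}{-}0{+}{+}{-})$ of $\B$. These two are not perpendicular, a contradiction.
\end{proof}

\subsection{From any rank to rank 2}

Let $U$ be a real vector space of dimension $t\ge4$, and let $z_1,\dots,z_4$ be linearly independent functionals on $U$. Define four subspaces of codimension $2$:
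\begin{align*}
H_1&=\{z_1=0,\ z_3=z_2+z_4\}, & H_2&=\{z_2=0,\ z_3=z_1+z_4\},\\
H_3&=\{z_3=0,\ z_2=z_1+z_4\}, & H_4&=\{z_4=0,\ z_2=z_1+z_3\}.
\end{align*}
The subspaces $H_1$ and $H_3$ meet in codimension $4$, so $H_1+H_3=U$. Each $H_k$ contains vectors with $z_i<0$ for $i<k$ and $z_i>0$ for $i>k$. For $k=1,2,3,4$ one can take $(z_1,\dots,z_4)$ to be, respectively,
\begin{equation}\label{points}
(0,1,2,1),\qquad(-1,0,1,2),\qquad(-2,-1,0,1),\qquad(-1,-2,-1,0).
\end{equation}

\begin{lemma}\label{four}
Let $\M$ be the oriented matroid of a finite set $E\subset U$ containing a basis of each $H_k$. Let $\M\to\N$ have corank $1$, and suppose that the signs of $z_1,\dots,z_4$ on $E$ are covectors of $\N$. Then each $E\cap H_k$ has rank at most $t-3$ in $\N$.
\end{lemma}

\begin{proof}
Since $E$ spans $U$, we may identify functionals with vectors in $\R^E$. Put $w_0=z_1-z_2+z_3-z_4$, and obtain $w_k$ from $w_{k-1}$ by changing the sign of the coefficient of $z_k$. Then $w_4=-w_0$ and $w_{k-1}-w_k=\pm2z_k$. Also
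\[
\ker w_{k-1}\cap\ker w_k=H_k,\qquad \ker w_k=H_k+H_{k+1}\qquad(1\le k\le4),
\]
where $H_5=H_1$. All these subspaces are spanned by elements of $E$, so consecutive terms of $w_0,\dots,w_4$ are linked. By Lemma \ref{cycle}, $\sign w_{k-1}$ and $\sign w_k$ are covectors of $\N$. They are nonzero, have different supports and vanish on $E\cap H_k$. Hence this set has rank at most $(t-1)-2$ in $\N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}(i)]
Type $(2,2,4)$ is Wu's theorem. Lemma \ref{four} gives a short proof of it, using a degenerate relative of his example. Take $t=4$, and let $E$ consist of two independent vectors from each $H_k$, with the signs in \eqref{points}. Let $\M_1$ be the oriented matroid of $E$. Let $\M_2$ be the rank $2$ oriented matroid in which both vectors from $H_k$ are replaced by $u(k\pi/4)$. Its cocircuits are $\pm\sign z_i$, so $\M_1\to\M_2$. In an intermediate $\N$ of rank $3$, the sets $E\cap H_1$ and $E\cap H_3$ would each have rank at most $1$. This is impossible, because their union spans $\M_1$ and hence $\N$.

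By Proposition \ref{chain}, duality and Proposition \ref{five}, we have realizable counterexamples of types $(2,2,4)$, $(4,2,2)$ and $(3,2,3)$. Adding a coloop to both oriented matroids raises $a$ by one. Adding a loop to both raises $c$ by one. Adding an element that is a coloop of $\M_1$ and a loop of $\M_2$ raises $b$ by one. In each case the new strong map is not factorizable, since deleting the new element gives back the old map. These operations reach every type with $a,b,c\ge2$ and $a+c\ge6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
It suffices to treat $r_2=2$. Indeed, if coloops are added to both oriented matroids, they are also coloops of every intermediate one. Put $r=r_1\ge4$.

Let $U$ be the $r$-dimensional space of sequences $v:\Z\to\R$ with $v(i+r)=-v(i)$. Write $y_i(v)=v(i)$, and for $j\in\Z$ put
\[
\Delta_j=\{v\in U: v(j)=0,\ v(i)>0\text{ for }j<i<j+r\}.
\]
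The ground set $E$ will be a finite subset of $\bigcup_j\Delta_j$. Let $\M_1$ be its oriented matroid. Let $\M_2$ be the oriented matroid obtained by replacing each $v\in E\cap\Delta_j$ with $u(j\pi/r)$. For $v\in\Delta_j$ we have $\sign v(i)=\sign\sin((i-j)\pi/r)$. So every $\sign y_i$ is a covector of $\M_2$, and every cocircuit of $\M_2$ is of this form. Hence $\M_1\to\M_2$.

For $T\subseteq\Z/r\Z$, which we also regard as a periodic subset of $\Z$, put
\[
U_T=\{v\in U: v(i-1)-2v(i)+v(i+1)=0\text{ for all }i\notin T\}.
\]
The second difference operator is injective on $U$, hence bijective. Therefore $U_T=\bigoplus_{i\in T}U_{\{i\}}$ has dimension $|T|$. For nonempty $T$, an element of $U_T$ is obtained by linear interpolation from its values on $T$, and its values on one period of $T$ are arbitrary. If $|T|\ge2$ and $j\in T$, then $v\in U_T$ lies in $\Delta_j$ as soon as $v(j)=0$ and $v(i)>0$ for all $i\in T$ with $j<i<j+r$.

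We put two kinds of vectors into $E$.
\begin{enumerate}
\item For each two-element set $T=\{i,j\}$, take one vector from $U_T\cap\Delta_i$ and one from $U_T\cap\Delta_j$. They form a basis of $U_T$ and have rank $2$ in $\M_2$.
\item For each $T$ with $|T|\ge4$ and each $q\in T$, choose consecutive members $i_1<i_2<i_3<i_4$ of $T$ with $i_2\equiv q$. Inside $U_T$, the hyperplane $U_{T\setminus q}$ has an equation $y_{i_2}=\mu y_{i_1}+\nu y_{i_3}$ with $\mu,\nu>0$. Form the subspaces $H_k\subset U_T$ from
\[
(z_1,z_2,z_3,z_4)=(\mu y_{i_1},\,y_{i_2},\,\nu y_{i_3},\,y_{i_4}).
\]
Then $H_4\subset U_{T\setminus q}$. By \eqref{points}, $H_k\cap\Delta_{i_k}$ is a nonempty open subset of $H_k$. Take a basis of $H_k$ from it, for each $k$.
\end{enumerate}
By the first item, $E_T=E\cap U_T$ spans $U_T$ whenever $|T|\ge2$. So $\M_1$ has rank $r$, and $\M_2$ has rank $2$.

Now suppose $\M_1\to\N\to\M_2$ and $\N\ne\M_1$. Call $T$ \emph{full} if $E_T$ has rank $|T|$ in $\N$. In that case $\N$ and $\M_1$ have the same restriction to $E_T$.

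We claim that if $|T|\ge4$ and $T\setminus q$ is full, then $T$ is full. Otherwise the restriction of $\M_1\to\N$ to $E_T$ has corank $1$. By Lemma \ref{four}, $E\cap H_4$ has rank at most $|T|-3$ in $\N$. But this set lies in $E_{T\setminus q}$, so its rank in $\N$ equals its rank in $\M_1$, which is $|T|-2$. This proves the claim.

Since $\Z/r\Z$ is not full, the claim shows that no set of three residues is full. Thus each $E_{\{1,2,j\}}$ has rank at most $2$ in $\N$. All these sets contain $E_{\{1,2\}}$, which has rank $2$ in $\M_2$ and hence in $\N$. So their union has rank $2$ in $\N$. This union spans $\M_1$, hence $\N$. Therefore $\N$ has rank $2$, and $\N=\M_2$.
\end{proof}

In the second item it is enough to use the sets $T=\{1,\dots,i\}\cup\{j\}$, so $O(r_1^3)$ elements suffice in Theorem \ref{gap}.

\section{Construction and Verification of Factorizations}

Throughout this section $\M_1=\M(V)$ is realizable, and $\M_2$ has rank $2$, with $m$ parallel classes and cocircuits $Y_k$. Since $\M_1\to\M_2$, each $Y_k$ is the sign of a vector in $V$. These vectors need not lie in a common plane, and we have to choose them with care.

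\subsection{Seven elements}

\begin{proposition}\label{seven}
If $n\le7$, then $\M(V)\to\M_2$ is factorizable.
\end{proposition}

\begin{proof}
It is enough to find $W\subseteq V$ with $\dim W\le3$ such that every $Y_k$ lies in $\sign(W)$. For then $\M(V)\to\M(W)\to\M_2$, the second map has corank at most $1$, and Proposition \ref{chain} applies.

Choose $y_k\in V$ with $\sign y_k=Y_k$ and $y_{k+m}=-y_k$. If $m\le3$, these vectors span a suitable $W$. For larger $m$ we use the following observation. If class $k$ is a single element $e$, then the positive combination of $y_{k-1}$ and $y_{k+1}$ that vanishes at $e$ has sign $Y_k$.

Let $4\le m\le6$. At most $7-m$ classes have more than one element. So we can find $m-3$ one-element classes, no two of them adjacent in the cyclic order. The vectors $y_k$ of the other three classes span a suitable $W$.

Let $m=7$. After relabelling and reorienting, $E=\{1,\dots,7\}$ and $Y_k(e)=\sign(k-e)$ for $|k-e|<7$. On the open segment from $y_5$ to $y_8=-y_1$, the first five coordinates are positive, and coordinates $6$ and $7$ pass from negative to positive. If coordinate $6$ vanishes strictly before coordinate $7$, the segment contains vectors of signs $Y_6$ and $Y_7$. Then $y_1,y_3,y_5$ span a suitable $W$.

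Otherwise, at the point where coordinate $7$ vanishes, coordinate $6$ is nonpositive. Adding a nonnegative multiple of $y_7$ gives $z\in V$ with sign $({+}{+}{+}{+}{+}00)$. Put $z'=z+\varepsilon(y_6+y_7)$, which has sign $({+}{+}{+}{+}{+}{+}{-})$, and take $\varepsilon>0$ small. On the segment from $y_4$ to $z'$, coordinate $5$ vanishes before coordinate $6$, which gives $Y_5$ and $Y_6$. On the segment from $z'$ to $-y_2$, coordinate $7$ vanishes before coordinate $1$, which gives $Y_7$ and $Y_8=-Y_1$. So $y_2,y_4,z'$ span a suitable $W$.
\end{proof}

\subsection{From rank $n-2$ to rank 2}

Now let $\M_1$ have rank $n-2$, with $n\ge6$. Its dual is realized by vectors $\vb_e\in\R^2$, and we take
\[
V=\Big\{x\in\R^E:\sum_e x(e)\vb_e=0\Big\}.
\]
Say that a sequence $(g_k)_{k\in\Z}$ in $\R^2$ with $g_{k+m}=-g_k$ \emph{winds} if $\det(g_k,g_l)>0$ whenever $k<l<k+m$. This is an open condition. Given an ordering $e_1,\dots,e_n$ of $E$, write $G_j(x)=\sum_{i\le j}x(e_i)\vb_{e_i}$.

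\begin{lemma}\label{wind}
Suppose there are an ordering of $E$ and vectors $y_k\in V$, with $y_{k+m}=-y_k$ and $\sign y_k\preceq Y_k$, such that $(G_j(y_k))_k$ winds for each $3\le j\le n-3$. Then $\M_1\to\M_2$ is factorizable.
\end{lemma}

\begin{proof}
By adding small vectors of $V$ with signs $Y_k$, we may assume $\sign y_k=Y_k$. Let $\Gamma\subset V$ be the union of the closed cones spanned by the pairs $y_k,y_{k+1}$, so that $\sign(\Gamma)=\Cov(\M_2)$. Let $K_j$ be the space of vectors in $V$ supported on $\{e_1,\dots,e_j\}$. Then
\[
\Cov(\M_2)\subseteq\sign(\Gamma+K_3)\subseteq\dots\subseteq\sign(\Gamma+K_{n-3})\subseteq\Cov(\M_1).
\]
By Proposition \ref{chain}, it suffices to show that $\sign(\Gamma+K_j)$ is the set of covectors of an oriented matroid of rank $j$.

For a non-loop $e$ of $\M_2$, choose $k$ with $Y_k(e)=0$ and $Y_{k+1}(e)=+$, and put $g_e=G_j(y_k)$. For a loop put $g_e=0$. The winding condition shows that $G_j$ maps $\Gamma$ onto $\R^2$, and that
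\[
\sign y(e)=\sign\det(g_e,G_j(y))\qquad(y\in\Gamma).
\]
Define the $j$-dimensional subspace
\[
W_j=\{x\in\R^E: x(e_i)=\det(g_{e_i},G_j(x))\text{ for all }i>j\}.
\]
Both $W_j$ and $\Gamma+K_j$ project onto the space of the first $j$ coordinates. Suppose that $x\in W_j$ and $y+\kappa\in\Gamma+K_j$ have the same projection. Then $G_j(x)=G_j(y)$, so $x$ and $y+\kappa$ have the same signs in the remaining coordinates too. Hence $\sign(\Gamma+K_j)=\sign(W_j)$.
\end{proof}

\begin{proposition}\label{two}
Every strong map from rank $n-2$ to rank $2$ on $n\ge6$ elements is factorizable.
\end{proposition}

\begin{proof}
Let $\va_e\in\R^2$ realize $\M_2$. The strong map condition says:
\begin{equation}\label{perp}
\text{for all functionals $\xi,\eta$, the numbers $\xi(\va_e)\eta(\vb_e)$ all vanish or take both signs.}
\end{equation}
Suppose first that $\sum_e\lambda_e\,\va_e\otimes\vb_e=0$ for some $\lambda_e>0$. Then the vectors $(\lambda_e\xi(\va_e))_e$ form a subspace of $V$ realizing $\M_2$, and we are done.

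Otherwise, Stiemke's theorem of the alternative \cite{Stiemke} gives a bilinear form that is nonnegative on all pairs $(\va_e,\vb_e)$ and positive on one of them. By \eqref{perp} this form has rank $2$. After a linear change of the $\vb_e$, it is the standard inner product. Scale all nonzero vectors to length $1$. Let $E_0$ be the set of $e$ for which both $\va_e$ and $\vb_e$ are nonzero. For $e\in E_0$ we can write
\[
\va_e=u(\alpha_e),\qquad \vb_e=u(\beta_e),\qquad|\alpha_e-\beta_e|\le\pi/2.
\]

The \emph{points} of $e$ are $(\alpha_e+i\pi,\beta_e+i\pi)$ for $i\in\Z$. The \emph{window} of a real number $x$ is the strip $x-\pi<\alpha<x$. If $Y_k(e)\ne0$, then $e$ has exactly one point $(\alpha,\beta)$ in the window of $x_k$, and $Y_k(e)\vb_e=u(\beta)$. If $Y_k(e)=0$, it has none. For nonempty $C\subseteq E_0$ put
\[
h_C(x)=\max\{\beta:\alpha<x\},\qquad l_C(x)=\min\{\beta:\alpha>x\},
\]
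where $(\alpha,\beta)$ runs over the points of elements of $C$. Write $h=h_{E_0}$ and $l=l_{E_0}$. These functions are nondecreasing and commute with translation by $\pi$. They satisfy $h_C(x)<x+\pi/2$ and $l_C(x)>x-\pi/2$.

\medskip
\emph{Step 1: $l(x)<h(x)$ for all $x$.}
Otherwise there is $x'$ with $h(x)\le x'\le l(x)$ and $|x-x'|<\pi/2$. Each point in the window of $x$ then satisfies $\beta\le x'\le\beta+\pi$. Hence $\det(\va_e,u(x))\det(\vb_e,u(x'))\ge0$ for all $e$, and by \eqref{perp} all these products vanish. The Binet--Cauchy identity now gives
\[
\langle\va_e,u(x')\rangle\langle\vb_e,u(x)\rangle=\cos(x-x')\,\langle\va_e,\vb_e\rangle .
\]
The right side is nonnegative for all $e$ and positive for some $e$, which contradicts \eqref{perp}.

\medskip
\emph{Step 2: two increasing sets.}
Call $C\subseteq E_0$ \emph{increasing} if $|C|\ge2$ and the points of its elements can be listed as a sequence that is strictly increasing in both coordinates. Such a set has at least one point in each window. The ordinates of its points in the window of $x$ range from $l_C(x)-\pi$ to $h_C(x)$, over a length less than $\pi$. Let $J_C(x)$ be the relative interior of $[l_C(x)-\pi,h_C(x)]$. It is a nonempty open interval if $|C|\ge3$, and may be a single point if $|C|=2$. For $x<x'$, the strip $x-\pi<\alpha<x'$ contains a point of every element, so
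\begin{equation}\label{strict}
l_C(x)-\pi<h_C(x')\qquad(x<x').
\end{equation}

Call a point $(\alpha,\beta)$ \emph{upper} if there is no different point $(\alpha',\beta')$ with $\alpha'\le\alpha$ and $\beta'\ge\beta$. Call it \emph{lower} if there is none with $\alpha'\ge\alpha$ and $\beta'\le\beta$. Let $S$ consist of one element for each translation class of upper points, and $D$ of one element for each class of lower points. Then $h_S=h$ and $l_D=l$.

A point that is both upper and lower would give $h(\alpha)<\beta<l(\alpha)$. So $S\cap D=\emptyset$ by Step 1. If $S$ had only one element, with a point $(\alpha,\beta)$, then $h(\alpha)=\beta-\pi\le\alpha-\pi/2<l(\alpha)$, again contrary to Step 1. So $|S|\ge2$, and likewise $|D|\ge2$. Thus $S$ and $D$ are increasing.

\medskip
\emph{Step 3: there is a strictly increasing sequence $(\gamma_k)$ with $\gamma_{k+m}=\gamma_k+\pi$, $\gamma_k\in J_S(x_k)$ and $\gamma_k-\pi\in J_D(x_k)$.}
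We first show that, for all $x$,
\begin{equation}\label{cross}
l_D(x)<h_S(x),\qquad l_S(x)-\pi<h_D(x)+\pi .
\end{equation}
The first inequality is Step 1. For the second, let $(\alpha,\beta)$ be the first point of $S$ and $(\alpha',\beta')$ the last point of $D$ in the window of $x$. Thus $\beta=l_S(x)-\pi$ and $\beta'=h_D(x)$. Suppose $\alpha'\le\alpha$. Then the points of $S$ to the left of $\alpha'$ have abscissa at most $x-\pi$, and the points of $D$ to its right have abscissa at least $x$. This gives $h(\alpha')\le x-\pi/2\le l(\alpha')$, contrary to Step 1. Hence $\alpha<\alpha'$, and $\beta\le\alpha+\pi/2<\alpha'+\pi/2\le\beta'+\pi$, as required.

Put
\[
p_k=\max\{l_S(x_k)-\pi,\ l_D(x_k)\},\qquad q_k=\min\{h_S(x_k),\ h_D(x_k)+\pi\}.
\]
By \eqref{cross}, $J_S(x_k)\cap(J_D(x_k)+\pi)$ is nonempty and is the relative interior of $[p_k,q_k]$. Both sequences are nondecreasing, and $p_k<q_{k+1}$ by \eqref{strict} and \eqref{cross}. The midpoints $(p_k+q_k)/2$ are therefore nondecreasing. Two consecutive midpoints can coincide only if the two intervals are equal, and then these intervals have positive length. A small periodic perturbation of the repeated midpoints gives $(\gamma_k)$.

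\medskip
\emph{Step 4.} Let $C$ be increasing, and let $(\gamma_k)$ be any strictly increasing sequence with $\gamma_{k+m}=\gamma_k+\pi$ and $\gamma_k\in J_C(x_k)$. We claim that there are an ordering of $C$ and vectors $z_k\in\R^E$ supported on $C$, with $z_{k+m}=-z_k$ and $\sign z_k\preceq Y_k$, such that
\[
\sum_{e\in C}z_k(e)\vb_e=u(\gamma_k),
\]
and such that each initial partial sum with at least three terms winds as a sequence in $k$.

The full sum winds because $(\gamma_k)$ is strictly increasing. Since $J_C(x_k)$ has length less than $\pi$, the vector $u(\gamma_k)$ is a nonnegative combination of the $Y_k(e)\vb_e$ with $e\in C$. This proves the claim for $|C|\le3$.

Let $|C|\ge4$, choose $e\in C$, and put $C'=C\setminus e$. Let $\gamma'_k$ be the point nearest to $\gamma_k$ in the interval
\[
[\,l_{C'}(x_k)-\pi+\varepsilon,\ h_{C'}(x_k)-\varepsilon\,].
\]
Here $\varepsilon>0$ is so small that these intervals are nonempty and that $\gamma'_k=\gamma_k$ whenever $\gamma_k\in J_{C'}(x_k)$. The sequence $(\gamma'_k)$ is nondecreasing, being the median of three nondecreasing sequences.

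If $\gamma'_k\ne\gamma_k$, then $\gamma_k\in J_C(x_k)\setminus J_{C'}(x_k)$. So $e$ has a point $(\alpha,\beta)$ in the window of $x_k$, and $\gamma_k$ lies strictly between $\gamma'_k$ and $\beta$. This last property is an open condition on $\gamma'_k$, and the terms with $\gamma'_k=\gamma_k$ are pairwise distinct. By perturbing the other terms periodically, we may therefore assume that $(\gamma'_k)$ is strictly increasing, still with $\gamma'_k\in J_{C'}(x_k)$.

The angles involved lie in the closure of $J_C(x_k)$, so for every $k$ we have
\[
u(\gamma_k)=s_k\,u(\gamma'_k)+t_k\,Y_k(e)\vb_e,\qquad s_k>0,\quad t_k\ge0,
\]
with $s_k$ and $t_k$ of period $m$. By induction, take an ordering and vectors $z'_k$ for $C'$ and $(\gamma'_k)$. Place $e$ last, and define $z_k$ to be $s_kz'_k$ on $C'$ and $t_kY_k(e)$ at $e$. Multiplication by the positive numbers $s_k$ preserves winding, so the claim follows.

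\medskip
To finish, apply Step 4 to $S$ with $(\gamma_k)$ and to $D$ with $(\gamma_k-\pi)$, where $(\gamma_k)$ comes from Step 3. Let $y_k$ be the sum of the two resulting vectors. Then $\sign y_k\preceq Y_k$, and $y_k\in V$ because $u(\gamma_k)+u(\gamma_k-\pi)=0$. Order $E$ by listing first $S$ in its order, then the elements outside $S\cup D$, and last $D$ in reverse order.

Let $3\le j\le n-3$. Then $G_j(y_k)$ is a partial sum for $S$ with at least three terms, or $u(\gamma_k)$, or the negative of a partial sum for $D$ with at least three terms. In each case it winds, and Lemma \ref{wind} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}(ii)]
The case $a=c=2$ is Proposition \ref{two}. In type $(2,2,3)$, the dual of $\M_1$ has rank $3$ on $7$ elements. Every oriented matroid of rank $3$ on at most $8$ elements is realizable (\cite{GP}; see \cite[\S8.3]{BLSWZ}). So $\M_1$ is realizable, and Proposition \ref{seven} applies. Type $(3,2,2)$ follows by duality.
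\end{proof}

\end{document}
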